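\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,textwidth=170mm,textheight=235mm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Exact simulation with square-root boundaries]{Exact domain-preserving simulation of stochastic systems with square-root boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strong convergence rates of domain-preserving schemes deteriorate when the noise vanishes like a square root at an attainable boundary. We show that for such systems the discretization error can be removed altogether. We consider generalized Kimura diffusions on domains with corners, such as cubes, simplices, orthants and balls. The covariance and the drift are general $C^2$ functions of Kimura form, and each face is either absorbing or has a positive, possibly variable, Feller index of any size. We construct a rejection scheme that stays in the domain and samples exactly the solution on a given grid, together with its absorption times. On a compact domain, $N$ grid points in $[0,T]$ cost $O(N+T)$ operations in expectation, with exponential tails. The scheme also encloses the whole path within distance $\delta$ at cost $O(\delta^{-2})$, and yields exact samples of the stationary law when no face is absorbing. Commutativity, reversibility and the Feller condition are not required. The proof rests on an explicit compactly supported subsolution of the forward equation that has the correct singularity at every face and corner.
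\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Gene frequencies, population sizes and short rates are modelled by stochastic differential equations (SDEs) that live in a cube, a simplex or an orthant. The variance of such a quantity is typically proportional to its distance from the boundary, so the diffusion coefficient has a square-root singularity there. The ratio of the inward drift to the noise intensity is the Feller index $\theta$ of the boundary. For the scalar equation $\dd X=\theta\,\dd t+\sqrt{2X}\,\dd B$, zero is reached exactly when $\theta<1$. A numerical method has to respect the domain, and it should remain accurate for all values of $\theta$.

For scalar equations with large index, implicit schemes based on the Lamperti transformation have strong order one \cite{Alf,NS}. For the Cox--Ingersoll--Ross process, polynomial rates are known for all parameters \cite{HH}. However, Hefter and Jentzen \cite{HJ} proved that for $\theta<1$ no method based on equidistant values of the driving Brownian motion has order greater than $\theta$.

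For systems, Br\'ehier and Cohen \cite{BC} constructed explicit schemes on hypercubes. Hu, Hu and Xiao \cite{HHX} asked for schemes on more general domains, and proved strong order one for a projected Milstein scheme on convex polyhedra with commutative noise. Their theorem needs high inverse moments of the distance to the boundary. In their two-island Wright--Fisher example, the mutation rates must exceed $9/2$ and satisfy further constraints. The barrier schemes of Qiao and Cao \cite{QC} allow curved domains. For the scalar square-root equations with unrestricted positive parameters, the mean-square bound proved there is logarithmic.

The lower bound of \cite{HJ} does not apply to methods that sample the solution directly. Exact sampling of scalar diffusions was developed by Beskos and Roberts \cite{BR}. Blanchet and Zhang \cite{BZ} treated elliptic systems at infinite expected cost, and Blanchet, Jin and Liu \cite{BJL} recently achieved finite expected cost for uniformly elliptic systems with bounded coefficients. At square-root boundaries, the exact methods that we know of use special structure. Examples are Wishart and related affine processes \cite{AA}, scalar Wright--Fisher diffusions and those with parent-independent mutation \cite{JS,EWF}, and Wright--Fisher diffusions coupled by a gradient selection term \cite{GHK}. Jenkins and Span\`o \cite{JS} list non-reversible mutation as an open problem. This leads to the following question: can a general system with square-root boundaries be simulated in its domain without error and at finite cost, however small its Feller indices are?

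We answer this question affirmatively. We consider
\begin{equation}\label{sde}
\dd X_t=f(X_t)\,\dd t+\sum_{l=1}^m g_l(X_t)\,\dd B^l_t,\qquad X_0=x_0\in K=\{x\in U:\ \phi_j(x)\ge0,\ j=1,\dots,J\},
\end{equation}
where $U\subset\RR^d$ is open and the generator is a generalized Kimura operator in the sense of Epstein and Mazzeo \cite{EM}. Each face of $K$ is either absorbing or has a positive index, which may vary along the face. Given a grid $0=t_0<\dots<t_N=T$, our scheme produces $K$-valued random variables $\widehat X_n$. On a suitable probability space carrying a solution of \eqref{sde}, they satisfy
\[
\PP\bigl(\widehat X_n=X_{t_n}\text{ for }n=0,\dots,N\bigr)=1,\qquad\text{and}\qquad \E[\text{cost}]\le C(N+T)\quad\text{if $K$ is compact}
\]
(Theorem~\ref{main}). The scheme also returns the exact absorption times and a uniform enclosure of the path, and it leads to an exact sampler for the stationary law (Theorem~\ref{stat}). The Brownian motion is constructed together with the output and is not an input. This is why there is no conflict with \cite{HJ}.

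One step of the scheme samples the solution at a random time. We write down a compactly supported function $u\ge0$ that starts as a point mass and whose defect $(-\partial_s+L^*)u$ in the forward equation is nonnegative. Then $u$ is the density of the solution before a stopping time, and the defect is the law at that time. In the uniformly elliptic setting, mean value formulas and random walks built from such kernels are classical; see Littman \cite{Lit} and Ermakov, Nekrutkin and Sipin \cite{ENS}. Their link with stopping times goes back to Rost \cite{Rost}; see also \cite{CS}. Path enclosures were constructed by other means in \cite{BCD,DH}.

The difficulty is the boundary. Steps confined to the interior accumulate at the first hitting time of a face, so the steps must reach the faces and corners. There the density behaves like $\prod_iz_i^{\theta_i(z)-1}$, with exponents that depend on the position. This weight appears in \cite{EM2}, and differentiating it produces unbounded logarithmic terms of both signs. We dominate them with a boundary corrector that creates a positive singular potential. We remove the mixed derivatives at the starting point by a triangular change of variables that fixes every face. Finally, we cut off along the level sets of a product of Bessel kernels, which needs no Gaussian approximation near the corners.

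Section~\ref{sec2} contains the assumptions and the estimates for the model kernel. Section~\ref{sec3} defines the scheme and proves the two theorems. Section~\ref{sec4} treats representative models, and Section~\ref{sec5} discusses the limits of the results.

\section{Preliminaries and properties of the model kernel}\label{sec2}
\subsection{Notation and assumptions}
The functions $\phi_j$ are smooth on $U$, and the sets $K\cap\{\phi_j=0\}$ are called faces. The case $J=0$ is allowed. The $g_l$ are Borel functions, $a=\frac12\sum_lg_lg_l^\top$, and
\[
L=\sum_{i,j}a_{ij}\partial_i\partial_j+\sum_if_i\partial_i,\qquad a(\varphi,\chi)=\sum_{i,j}a_{ij}\,\partial_i\varphi\,\partial_j\chi .
\]
We also write $a$ for the second-order coefficient matrix in other coordinates. For coordinates $z\in[0,\infty)^n\times\RR^{d-n}$, put $w_i=z_i$ if $i\le n$ and $w_i=1$ if $i>n$.

\begin{assumption}\label{a1}
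At each $p\in K$, the gradients of the $\phi_j$ that vanish at $p$ are linearly independent. Denote these functions by $z_1,\dots,z_n$ and complete them to smooth coordinates $z$ near $p$. On a neighbourhood of $p$ in $K$,
\begin{equation}\label{form}
L=\sum_{i=1}^dw_i\alpha_{ii}\partial_i^2+\sum_{i\ne j}w_iw_j\alpha_{ij}\partial_i\partial_j+\sum_{i=1}^d\beta_i\partial_i ,
\end{equation}
where $\alpha=\alpha^\top$ and $\beta$ are $C^2$, $\alpha_{ii}(p)>0$ for $i\le n$, and $(\alpha_{ij}(p))_{i,j>n}$ is positive definite.
\end{assumption}

\begin{assumption}\label{a2}
Each face is either an \emph{inflow face}, meaning that $L\phi_j>0$ on it, or an \emph{absorbing face}, meaning that near it $L\phi_j$ is $\phi_j$ times a $C^2$ function.
\end{assumption}

\begin{assumption}\label{a3}
From every point of $K$, equation \eqref{sde} has a global weak solution with continuous paths in $K$, and this solution is unique in law.
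\end{assumption}

Assumption~\ref{a2} is the cleanness condition of \cite{EM}. If $K$ is compact and $\alpha,\beta$ are smooth, Assumption~\ref{a3} follows from the other two, because the martingale problem for a generalized Kimura operator on a compact manifold with corners is well posed \cite{EM}.

We use the real-number model of computation. The following have unit cost: an arithmetic operation or comparison; an evaluation of an elementary function or a modified Bessel function; an evaluation of a chart, its inverse, or the coefficients and their first two derivatives; and a uniform, Gaussian, gamma or Poisson variate (see \cite{Dev}).

We shall use the superposition principle of Figalli \cite{Fig}; see also \cite[Theorem~2.5]{Tre}.

\begin{proposition}[Superposition principle]\label{sup}
Let $(\mathcal G_t)_{t\in[0,h]}$ be diffusion generators on $\RR^k$ with bounded, jointly Borel coefficients and nonnegative definite second-order part. Let $(\mu_t)$ be a weakly continuous curve of probability measures with $\mu_t(\varphi)=\mu_0(\varphi)+\int_0^t\mu_r(\mathcal G_r\varphi)\,\dd r$ for all $\varphi\in C_c^2(\RR^k)$. Then the martingale problem for $(\mathcal G_t)$ has a continuous solution whose law at each time $t$ is $\mu_t$.
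\end{proposition}

\subsection{Normalized charts}
A solution that reaches an absorbing face stays there, since $e^{-Ct}\phi_j(X_t)$ is locally a nonnegative supermartingale. Let $K_x$ be the intersection of $K$ with the absorbing faces through $x$. The operator $L$ restricts to an operator of the form \eqref{form} on $K_x$. If $K_x$ has dimension zero, the solution from $x$ is constant, and the step defined below is understood to be the trivial one. Otherwise, in all local statements $d$ stands for the dimension of $K_x$.

A \emph{normalized chart} at $x$, with constant $\kappa\ge1$ and time unit $\lambda\in(0,1]$, is a smooth coordinate system $z$ on a neighbourhood of $x$ in $K_x$, with values in $H=[0,\infty)^n\times\RR^{d-n}$, in which the faces are the sets $\{z_i=0\}$, $i\le n$. Write $\xi=z(x)$, and let $\cR$ and $\cA$ be the index sets of the inflow and absorbing faces. Thus $\xi_i>0$ for $i\in\cA$. We require that the range of the chart contain $\cO=\{z\in H:|z-\xi|\le1/\kappa\}$, and that on $\cO$:
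\begin{enumerate}
\item[(C1)] $z_i\le1$ for $i\le n$, the operator $\lambda L$ has the form \eqref{form} with $\alpha(\xi)=I$, and its second-order matrix satisfies $\kappa^{-1}\operatorname{diag}(w)\le a\le\kappa\operatorname{diag}(w)$;
\item[(C2)] $\theta_i:=\beta_i/\alpha_{ii}\in[1/\kappa,\kappa]$ for $i\in\cR$, and $\beta_i=z_i\tilde\beta_i$ for $i\in\cA$;
\item[(C3)] the $C^2$ norms of $\alpha,\beta,\theta_i,\tilde\beta_i$ are at most $\kappa$.
\end{enumerate}
For $i\in\cA$ we set $\theta_i:=1$.

\begin{lemma}\label{chart}
Suppose that Assumptions \ref{a1} and \ref{a2} hold. For each $p\in K$ there is $\kappa$ such that every $x\in K$ near $p$ has a normalized chart with constant $\kappa$ and time unit $1$. These charts and their inverses are explicit in terms of the coordinates in Assumption~\ref{a1}, and they are uniformly Lipschitz.
\end{lemma}
\begin{proof}
Start from the coordinates at $p$, and delete those that define absorbing faces through $x$. Let $I_i=\{1,\dots,\min(i-1,n)\}$ and $\chi_i=\sum_{q\in I_i}k_{iq}z_q$, with constants $k_{iq}$ to be chosen. Set
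\[
z_i'=z_ie^{\chi_i}\quad(i\le n),\qquad z_i'=z_i+\chi_i\quad(i>n).
\]
This is a triangular diffeomorphism of $H$ that preserves each face. For $j\in I_i$, \eqref{form} gives
\[
a(z_i',z_j)=w_i'z_jb_{ij},\qquad b_{ij}=\alpha_{ij}+k_{ij}\alpha_{jj}+\sum_{q\in I_i\setminus\{j\}}k_{iq}z_q\alpha_{qj},
\]
and hence $a(z_i',z_j')=w_i'w_j'\bigl(b_{ij}+\sum_{q<j}k_{jq}z_qb_{iq}\bigr)$. When $x$ is near $p$, the numbers $z_q(x)$, $q\le n$, are small. The linear system $b_{ij}(x)=0$, $j\in I_i$, is then diagonally dominant and has a uniformly bounded solution $(k_{ij})_j$. With this choice, $\alpha'_{ij}(x)=0$ whenever $i\ne j$ and $\min(i,j)\le n$.

For $i\le n$ and smooth $\chi$, the function $a(z_i,\chi)$ is $z_i$ times a $C^2$ function. Consequently $\alpha_{ii}'-e^{\chi_i}\alpha_{ii}$ and $\beta_i'-e^{\chi_i}\beta_i$ are $z_i$ times $C^2$ functions, and $\alpha'_{ij}=\alpha_{ij}+O(\sum_{q\le n}z_q)$ for $i,j>n$. So the form \eqref{form} and the positivity conditions persist near $p$. Now divide $z_i'$ by $\alpha'_{ii}(x)$ for $i\le n$, and apply a linear map to $(z_i')_{i>n}$ that turns $(\alpha_{ij}'(x))_{i,j>n}$ into the identity. This gives $\alpha(\xi)=I$. All bounds are uniform for $x$ near $p$, so (C1)--(C3) hold with a sufficiently large $\kappa$.
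\end{proof}

\subsection{The model kernel}
Fix a normalized chart. From here to the end of Section~\ref{sec3.3} we write $L$ for $\lambda L$. The letters $C,c_0,C_1,\dots$ denote positive constants that depend only on $d$ and $\kappa$. For $\theta>0$ and $y,y_0\ge0$, let
\[
F_\theta(q)=\sum_{k\ge0}\frac{q^k}{k!\,\Gamma(k+\theta)},\qquad G_\theta(s,y)=s^{-\theta}e^{-(y+y_0)/s}F_\theta\Bigl(\frac{yy_0}{s^2}\Bigr),\qquad p_\theta(s,y)=y^{\theta-1}G_\theta(s,y).
\]
Then $p_\theta(s,\cdot)$ is the density of $s$ times a gamma variable of shape $\theta+P$, where $P$ is Poisson with mean $y_0/s$. The function $y_0G_2(s,\cdot)$ is the absolutely continuous part of the same law for $\theta=0$, and has mass $1-e^{-y_0/s}$. From $qF_\theta''+\theta F_\theta'=F_\theta$ we get $\partial_sG_\theta=(y\partial_y^2+\theta\partial_y)G_\theta$.

In the $i$-th coordinate we always take $y_0=\xi_i$. Put $\vartheta_i=\theta_i(\xi)$ for $i\in\cR$ and $\vartheta_i=2$ for $i\in\cA$. Define
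\[
\zeta_i=\frac{\sqrt{z_i}-\sqrt{\xi_i}}{\sqrt s}\quad(i\le n),\qquad\zeta_i=\frac{z_i-\xi_i}{2\sqrt s}\quad(i>n),\qquad\rho=\sqrt s\,|\zeta|,
\]
\[
G(s,z)=\prod_{i\le n}G_{\vartheta_i}(s,z_i)\prod_{i>n}\frac{e^{-\zeta_i^2}}{\sqrt{4\pi s}},\qquad\omega_0(z)=\prod_{i\in\cR}z_i^{\vartheta_i-1}\prod_{i\in\cA}\xi_i .
\]
The distance $\rho$ does not depend on $s$, and $|z-\xi|\le3\rho$ when $\rho\le1$. The function $G$ is smooth and positive on $(0,\infty)\times H$, and
\begin{equation}\label{model}
\partial_sG=\sum_iw_i\partial_i^2G+\sum_{i\le n}\vartheta_i\partial_iG .
\end{equation}
Set $\sigma=1/(4\kappa)$. The proposal density will be $Q(s,z)=\prod_iQ_i(s,z_i)$, where
\[
Q_i=\tfrac12\bigl(p_{\theta_i(\xi)}+p_{\theta_i(\xi)-2\sigma}\bigr)(2s,z_i)\quad(i\le n),\qquad Q_i=\frac{e^{-\zeta_i^2/2}}{\sqrt{8\pi s}}\quad(i>n).
\]

\begin{lemma}\label{kernel}
There is $C_1$ such that $\cN(s)=C_1s^{-d/2}\prod_{i\le n}(s+\xi_i)^{1/2-\vartheta_i}$ and $\ell=\log(\cN/G)$ satisfy the following on $(0,\infty)\times H$.
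\begin{enumerate}
\item[(1)] $1+|\zeta|^2/2\le\ell\le C(1+|\zeta|^2)$ and $|\cN'/\cN|\le C/s$.
\item[(2)] $w_i|\partial_i\ell|^2+w_i|\partial_i^2G|/G\le C\ell/s$ for all $i$, and $|\partial_i\ell|\le C\ell/s$ for $i\le n$.
\item[(3)] The $i$-th factor of $\omega_0G$, multiplied by $1+\zeta_i^2$ and, if $i\le n$, also by $1+(s/z_i)^{2\sigma}$, is at most $CQ_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Gaussian factors are elementary. For the others, recall that $F_\theta(q)=q^{(1-\theta)/2}I_{\theta-1}(2\sqrt q)$ and $I_\nu(t)=e^t(2\pi t)^{-1/2}(1+O(1/t))$ as $t\to\infty$, uniformly for bounded $\nu$. Let $R=F_\theta'/F_\theta=F_{\theta+1}/F_\theta$. Uniformly for $\theta$ in a compact subset of $(0,\infty)$ and $q\ge0$, we obtain
\[
F_\theta(q)\asymp(1+\sqrt q)^{1/2-\theta}e^{2\sqrt q},\qquad(1+\sqrt q)R(q)\le C,\qquad|qR(q)-\sqrt q|\le C .
\]
Writing $\zeta=(\sqrt y-\sqrt{y_0})/\sqrt s$, we therefore have
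\begin{equation}\label{two}
G_\theta(s,y)\asymp s^{-1/2}(s+\sqrt{yy_0})^{1/2-\theta}e^{-\zeta^2},\qquad\frac1{1+|\zeta|}\le\frac{s+y_0}{s+\sqrt{yy_0}}\le1+|\zeta|+\zeta^2 .
\end{equation}
The second statement follows from $|y_0-\sqrt{yy_0}|=|\zeta|\sqrt{sy_0}$ and $\sqrt{y_0}\le(yy_0)^{1/4}+|\zeta|\sqrt s$. Thus $\ell=\log C_1+|\zeta|^2+O(\log(2+|\zeta|))$, which gives (1) for large $C_1$.

For (2), we may take $s=1$ by scaling. With $q=yy_0$,
\[
\partial_y\log G_\theta=-1+y_0R(q),\qquad\partial_s\log G_\theta=-\theta+y+y_0-2qR(q)=\zeta^2+O(1).
\]
If $y\ge1$, then $y\,\partial_y\log G_\theta=-\sqrt y\,\zeta+O(1)$, so $|\partial_y\log G_\theta|\le\sqrt y\,|\partial_y\log G_\theta|\le|\zeta|+C$. If $y\le1$, then $\sqrt{y_0}\le1+|\zeta|$. Hence $|\partial_y\log G_\theta|\le C(1+\zeta^2)$ and
\[
\sqrt y\,|\partial_y\log G_\theta|\le1+\sqrt{y_0}\sqrt q\,R(q)\le C(1+|\zeta|).
\]
Finally, $y\,\partial_y^2G_\theta/G_\theta=\partial_s\log G_\theta-\theta\,\partial_y\log G_\theta=O(1+\zeta^2)$. This proves (2).

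For (3), \eqref{two} gives
\[
p_\theta(s,y)\le Ce^{-\zeta^2/2}p_\theta(2s,y),\qquad(s/y)^{2\sigma}p_\theta(s,y)\le Ce^{-\zeta^2/2}p_{\theta-2\sigma}(2s,y).
\]
This settles $i\in\cR$. For $i\in\cA$, apply the same bounds after noting that $y_0G_2(s,y)\le C(1+\zeta^2)p_1(s,y)$, again by \eqref{two}.
\end{proof}

\section{An exact domain-preserving scheme for stochastic systems}\label{sec3}
\subsection{The scheme}\label{sec3.1}
The construction uses constants $A_0,C_*,\varepsilon,h_0$, which depend only on $d$ and $\kappa$ and are fixed in Lemma~\ref{key}. Let $0<h\le h_0$ and $\gamma=1-\sigma$. For $0<s\le h$, define
\begin{equation}\label{defu}
\begin{gathered}
\omega(z)=\prod_{i\in\cR}z_i^{\theta_i(z)-1}\prod_{i\in\cA}\xi_i\;\exp\Bigl(\sum_{i\le n}(z_i^\gamma-\xi_i^\gamma)\Bigr),\\
\eta(s)=\varepsilon(s/h)^{1/3},\qquad\psi=(1-\eta\ell)_+,\qquad u=\omega\,e^{-A_0\eta}\,G\,\psi^2 .
\end{gathered}
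\end{equation}
The exponential factor in $\omega$ is the boundary corrector. Let $L^*$ be the formal adjoint of $L$ with respect to $\dd z$, and put
\[
\nu=(-\partial_s+L^*)u,\qquad\nu_i=\alpha_{ii}u\big|_{z_i=0}\quad(i\in\cA).
\]
These are explicit functions. The law of one step is the following measure on $(0,h]\times\cO$:
\begin{equation}\label{step}
\mu=\delta_h(\dd s)\,u(h,z)\,\dd z+\nu\,\dd s\,\dd z+\sum_{i\in\cA}\nu_i\,\dd s\,\delta_0(\dd z_i)\prod_{j\ne i}\dd z_j .
\end{equation}
Its three kinds of terms describe a completed step, an early stop and an absorption. We call a step \emph{successful} if it is not an early stop.

To sample $\mu$, choose one of its $2+|\cA|$ terms uniformly and make the corresponding proposal below. Repeat this until a proposal is accepted.
\begin{enumerate}
\item[(a)] Take $s=h$ and $z\sim Q(h,\cdot)$. Accept with probability $u/(C_*Q)$.
\item[(b)] Draw $s$ with density $\eta'/\varepsilon$, that is, as $h$ times the cube of a uniform variable. Take $z\sim Q(s,\cdot)$. Accept with probability $\varepsilon\nu/(C_*\eta'Q)$.
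\item[(c)] For the term $i\in\cA$, draw $s$ with density $\xi_is^{-2}e^{-\xi_i/s}$, that is, as $\xi_i$ divided by a standard exponential variable. Take $z_i=0$ and $z_j\sim Q_j(s,\cdot)$ for $j\ne i$. Reject if $s\ge h$. Otherwise accept with probability $\nu_i/(C_*\xi_is^{-2}e^{-\xi_i/s}\prod_{j\ne i}Q_j)$.
\end{enumerate}
Lemmas \ref{key} and \ref{balance} show that these numbers lie in $[0,1]$ and that $\mu$ has mass one. So the output has law $\mu$, and each proposal is accepted with probability at least $1/M$, where $M=(d+2)C_*$. A proposal costs a bounded number of operations.

We now return to the original variables. Fix a Borel assignment of a normalized chart to each $x\in K$, with $\kappa(x)$ and $1/\lambda(x)$ locally bounded; Lemma~\ref{chart} provides one. Write $M(x)$ for the constant above, and $\bar h(x)=\lambda(x)h_0$ for the maximal step in the original time. For $h\le\bar h(x)$, let $\mu_{x,h}$ be the law \eqref{step} for the step $h/\lambda(x)$, transported back to the original time and space. Given the grid and a cap $h_*\in(0,\infty]$, the scheme starts from $(T_0,Y_0)=(0,x_0)$. While $T_k<T$, it finds $n$ with $t_n\le T_k<t_{n+1}$ and sets
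\begin{equation}\label{scheme}
h_k=\min\{\bar h(Y_k),\,h_*,\,t_{n+1}-T_k\},\qquad(T_{k+1}-T_k,\,Y_{k+1})\sim\mu_{Y_k,h_k}.
\end{equation}
When $T_k=t_n$, it records $\widehat X_n=Y_k$. By construction, $Y_k\in K$ for every $k$.

\subsection{Positivity and domination estimates}\label{sec3.2}
On $\cO$, let
\[
\Lambda=1+\sum_{i\le n}|\log z_i|,\qquad Z=1+\sum_{i\le n}z_i^{-\sigma},
\]
so that $\Lambda^4\le CZ$. Put $b_i=\beta_i$ for $i\in\cR$, $b_i=2\alpha_{ii}$ for $i\in\cA$, and $b_i=0$ for $i>n$. Then $b_i(\xi)=\vartheta_i$ for $i\le n$. The first lemma shows that the corrector produces a potential of size $Z$, which outweighs all logarithmic terms.

\begin{lemma}\label{adjoint}
There are functions $J_i,V_i,c$ on the interior of $\cO$ such that, for $v\in W^{2,\infty}_{\rm loc}$,
\begin{equation}\label{adj}
L^*(\omega v)=\sum_i\partial_i\Bigl[\omega\Bigl(\sum_ja_{ij}\partial_jv+J_iv\Bigr)\Bigr]=\omega\Bigl(\sum_{i,j}a_{ij}\partial_i\partial_jv+(b+V)\cdot\nabla v+cv\Bigr),
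\end{equation}
and
\[
|J_i-\alpha_{ii}\mathbb I_{\{i\in\cA\}}|\le Cz_i^\gamma\Lambda\quad(i\le n),\qquad|V_i|\le C\sqrt{w_i}\,\Lambda,\qquad c_0Z-C\le c\le CZ .
\]
\end{lemma}
\begin{proof}
Expanding $L^*(\omega v)=\sum\partial_i\partial_j(a_{ij}\omega v)-\sum\partial_i(\beta_i\omega v)$ gives \eqref{adj} with
\[
J_i=\sum_j(\partial_ja_{ij}+a_{ij}\partial_j\log\omega)-\beta_i,\qquad V=\beta+2J-b,\qquad c=\sum_i(\partial_iJ_i+J_i\,\partial_i\log\omega).
\]
Recalling that $\theta_j=1$ for $j\in\cA$, we have
\[
\partial_j\log\omega=\mathbb I_{\{j\le n\}}\Bigl(\frac{\theta_j-1}{z_j}+\gamma z_j^{-\sigma}\Bigr)+\sum_{k\in\cR}\partial_j\theta_k\log z_k .
\]
Let $\mathcal L$ be the class of linear combinations of $1$, $z_k^\gamma$ and $\log z_k$, $k\le n$, whose coefficients have $C^1$ norm at most $C$. Every $B\in\mathcal L$ satisfies $|B|+|w_i\partial_iB|\le C\Lambda$. Since $w_j\partial_j\log\omega\in\mathcal L$, the terms with $j\ne i$ in $J_i$ belong to $w_i\mathcal L$, and $J_i\in\mathcal L$ for $i>n$. For $i\le n$, the term with $j=i$ equals $\alpha_{ii}\theta_i+\gamma\alpha_{ii}z_i^\gamma$ modulo $z_i\mathcal L$. By (C2),
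\[
J_i=\alpha_{ii}\bigl(\mathbb I_{\{i\in\cA\}}+\gamma z_i^\gamma\bigr)+z_iB_i,\qquad B_i\in\mathcal L,\quad i\le n .
\]
As $\gamma\ge1/2$ and $z_i\le1$, this gives the bounds on $J$ and $V$. Substitute these expressions into $c$, and use $(\theta_i-1)\mathbb I_{\{i\in\cA\}}=0$ and $z_i^{\gamma-\sigma}\le1$. We find
\[
c=\sum_{i\le n}\gamma\alpha_{ii}\bigl(\mathbb I_{\{i\in\cA\}}+\theta_i-\sigma\bigr)z_i^{-\sigma}+O(\Lambda^2).
\]
Here $\theta_i-\sigma\ge3\sigma$, $\alpha_{ii}\ge1/\kappa$ and $\Lambda^2\le C\sqrt Z$. The bounds on $c$ follow.
\end{proof}

The next lemma is the central estimate.

\begin{lemma}\label{key}
There are $A_0,C_*\ge1$ and $\varepsilon,h_0\in(0,1)$, depending only on $d$ and $\kappa$, such that $C_*\varepsilon\le1/2$ and the following hold for $0<s\le h\le h_0$.
\begin{enumerate}
\item[(1)] The function $\psi$ vanishes outside $\{\rho\le\sqrt{2h/\varepsilon}\}$, and this set lies in $\{|z-\xi|<1/\kappa\}$. Moreover, $\psi\ge1/2$ where $\rho^2\le s$.
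\item[(2)] $0\le\nu\le C_*\eta'Q$ almost everywhere, $0\le u\le C_*Q$, and $0\le\nu_i\le C_*\xi_is^{-2}e^{-\xi_i/s}\prod_{j\ne i}Q_j$ for $i\in\cA$.
\end{enumerate}
In particular, the early stops have total mass at most $C_*\eta(h)=C_*\varepsilon\le1/2$.
\end{lemma}
\begin{proof}
Put $\tau=h/\varepsilon^3$, so that
\[
s=\tau\eta^3,\qquad\eta\le\varepsilon,\qquad\eta'=\frac{\eta}{3s},\qquad\eta^{-2}=3\tau\eta' .
\]
We shall require $\varepsilon$ and $\tau$ to be small in terms of $d$ and $\kappa$. No constant below depends on $\varepsilon$ or $\tau$.

(A) \emph{Support.} On $\{\psi>0\}$ we have $\ell<1/\eta$. By Lemma~\ref{kernel}(1),
\begin{equation}\label{rho}
\rho\le\sqrt{2s/\eta}=\sqrt{2\tau}\,\eta=\sqrt2\,\tau^{1/6}s^{1/3}\le\sqrt{2h/\varepsilon}=\sqrt{2\tau}\,\varepsilon .
\end{equation}
Where $\rho^2\le s$, we have $\eta\ell\le C\varepsilon$. Thus (1) holds for small $\tau$ and $\varepsilon$.

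(B) \emph{The defect.} Let $\mathcal P=-\partial_s+\sum a_{ij}\partial_i\partial_j+b\cdot\nabla$ and $\mathcal E=\mathcal PG/G$. By \eqref{model} and the product form of $G$,
\[
\mathcal E=\sum_i(\alpha_{ii}-1)w_i\frac{\partial_i^2G}G+\sum_{i\ne j}w_iw_j\alpha_{ij}\,\partial_i\ell\,\partial_j\ell-\sum_{i\le n}(b_i-\vartheta_i)\,\partial_i\ell .
\]
The functions $\alpha-I$ and $b_i-\vartheta_i$ vanish at $\xi$, so they are $O(\rho)$. By Lemma~\ref{kernel}(2) and \eqref{rho}, on $\{\psi>0\}$,
\begin{equation}\label{err}
|\mathcal E|\le C\rho\,\ell/s\le C\sqrt\tau\,\eta'\ell .
\end{equation}
Write $|\nabla\ell|_a^2=a(\ell,\ell)$. From $\ell=\log\cN-\log G$ we get $\mathcal P\ell=-\cN'/\cN-\mathcal E+|\nabla\ell|_a^2$. On $\{\psi>0\}$ we also have
\[
\nabla G=-G\nabla\ell,\qquad\nabla\psi=-\eta\nabla\ell,\qquad\mathcal P\psi=\eta'\ell-\eta\,\mathcal P\ell .
\]
The product rule reads
\[
\mathcal P(G\psi^2)=\psi^2\mathcal PG+2G\psi\,\mathcal P\psi+2G\,a(\psi,\psi)+4\psi\,a(G,\psi).
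\]
Together with \eqref{adj}, it gives $\nu=\omega e^{-A_0\eta}GD$ on $\{\psi>0\}$, where
\begin{equation}\label{D}
D=\psi^2(A_0\eta'+c)+2\psi\eta'\ell+2\eta(\psi+\eta)|\nabla\ell|_a^2+\psi(\psi+2\eta)(\mathcal E-V\cdot\nabla\ell)+2\psi\eta\frac{\cN'}{\cN}.
\end{equation}
The function $G\psi^2$ is locally $C^{1,1}$ on $(0,h]\times H$. Hence $\nu$ has no singular part, and it vanishes almost everywhere on $\{\psi=0\}$.

(C) \emph{Positivity.} On $\{\psi>0\}$ we have $\psi+\eta\ell=1$ and $\ell\ge1$, so $\psi+\eta\le1$. For small $\tau$, \eqref{err} yields
\begin{equation}\label{p1}
\psi(\psi+2\eta)|\mathcal E|\le\psi\eta'\ell .
\end{equation}
By Lemma~\ref{kernel}(1) there is $C_2$ such that, for $\varepsilon\le1/C_2$,
\begin{equation}\label{p2}
2\psi\eta|\cN'/\cN|\le C_2\psi\eta'=C_2\eta'(\psi^2+\psi\eta\ell)\le C_2\eta'\psi^2+\psi\eta'\ell .
\end{equation}
By Lemma~\ref{adjoint} and (C1), $|V\cdot\nabla\ell|\le C\Lambda|\nabla\ell|_a$. Applying Young's inequality twice and using $\Lambda^4\le CZ$, we obtain
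\begin{equation}\label{p3}
\begin{aligned}
\psi(\psi+2\eta)|V\cdot\nabla\ell|&\le2\eta(\psi+\eta)|\nabla\ell|_a^2+C\psi^2\Lambda^2/\eta\\
&\le2\eta(\psi+\eta)|\nabla\ell|_a^2+\psi^2(c_0Z+C\eta^{-2}).
\end{aligned}
\end{equation}
Insert \eqref{p1}--\eqref{p3} into \eqref{D}, and use $c\ge c_0Z-C\eta^{-2}$. This gives
\[
D\ge\psi^2\bigl((A_0-C_2)\eta'-C\eta^{-2}\bigr)=\psi^2\eta'(A_0-C_2-3C\tau).
\]
Take $A_0=C_2+1$. Then $D\ge0$ for small $\tau$.

(D) \emph{Domination.} Lemma~\ref{kernel}(2) gives $\eta|\nabla\ell|_a^2\le C\eta'\ell$. So \eqref{D}--\eqref{p3} also yield $D\le C(\eta'\ell+Z)$. For $\tau\le1/27$ we have $s^{-\sigma}\le s^{-2/3}\le\eta'$. Therefore
\[
D\le C\eta'\ell\prod_{i\le n}\bigl(1+(s/z_i)^\sigma\bigr).
\]
For $i\in\cR$, let $e_i=|\theta_i(z)-\vartheta_i|$. By \eqref{rho}, $e_i\le\sigma s^{1/3}\le\sigma$ on $\{\psi>0\}$ when $\tau$ is small. Since $z_i\le1$,
\[
z_i^{\theta_i(z)-\vartheta_i}\le s^{-e_i}(s/z_i)^{e_i}\le C\bigl(1+(s/z_i)^\sigma\bigr).
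\]
Hence $\omega\le C\omega_0\prod_{i\in\cR}(1+(s/z_i)^\sigma)$ on $\{\psi>0\}$. Now use $\ell\le C\prod_i(1+\zeta_i^2)$ and Lemma~\ref{kernel}(3). They give $\nu\le C_*\eta'Q$ and $u\le C_*Q$. They also give the bound on $\nu_i$, because the $i$-th factor of $\omega_0G$ at $z_i=0$ is $\xi_is^{-2}e^{-\xi_i/s}$.

Finally, fix $\varepsilon\le1/(2C_*)$ satisfying the conditions above. If $\tau_0\le1$ is the threshold required for $\tau$, put $h_0=\varepsilon^3\tau_0$.
\end{proof}

\subsection{Mass balance and embedding}\label{sec3.3}
We next check that no mass is lost at the starting point or through an inflow face.

\begin{lemma}\label{balance}
Let $\mu_0=\delta_{(0,\xi)}$ and $\mu_t=\delta_t(\dd s)u(t,z)\,\dd z+\mathbb I_{\{s<t\}}\mu$ for $0<t\le h$. For every $\varphi\in C^2([0,h]\times\cO)$,
\begin{equation}\label{green}
\mu_t(\varphi)=\varphi(0,\xi)+\int_0^t\!\!\int u\,(\partial_s+L)\varphi\,\dd z\,\dd s .
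\end{equation}
In particular, each $\mu_t$, including $\mu_h=\mu$, is a probability measure.
\end{lemma}
\begin{proof}
Write $u=\omega v$. For $s$ in a compact subset of $(0,h]$, the functions $v$, $\partial_sv$ and $\nabla v$ are bounded. By \eqref{adj},
\[
\varphi L^*u-uL\varphi=\sum_i\partial_i\Phi_i,\qquad\Phi_i=\omega\Bigl(\varphi J_iv+\sum_ja_{ij}(\varphi\,\partial_jv-v\,\partial_j\varphi)\Bigr).
\]
Integrate over $\{z_i>\delta\text{ for all }i\le n\}$. On $\{z_i=\delta\}$ we have $a_{ij}=O(\delta)$, and $\omega\le C\prod_{k\le n}z_k^{4\sigma-1}$ because $\theta_k\ge4\sigma$. So Lemma~\ref{adjoint} gives, on this set,
\[
\bigl|\Phi_i-\mathbb I_{\{i\in\cA\}}\alpha_{ii}u\varphi\bigr|\le C'\delta^{3\sigma}\Lambda\prod_{k\le n,\,k\ne i}z_k^{4\sigma-1},
\]
with $C'$ independent of $\delta$. The integral of the right-hand side tends to zero with $\delta$. By Lemma~\ref{key} and dominated convergence,
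\[
\int\varphi L^*u\,\dd z=\int uL\varphi\,\dd z-\sum_{i\in\cA}\int_{\{z_i=0\}}\nu_i\varphi .
\]
Since $\partial_su=L^*u-\nu$, integration in time gives
\[
\mu_t(\varphi)-\mu_r(\varphi)=\int_r^t\!\!\int u(\partial_s+L)\varphi\,\dd z\,\dd s,\qquad0<r<t .
\]
The measure $\mu$ is finite by Lemma~\ref{key}. So it remains to prove that $u(s,z)\,\dd z\to\delta_\xi$ weakly as $s\downarrow0$.

The measure $\omega_0G\,\dd z$ has this limit by its Poisson--gamma description, because $\xi_i>0$ for $i\in\cA$. Let $z$ have density $Q(s,\cdot)$. For $i\le n$, we have
\[
\E(z_i-\xi_i)^2\le C(s^2+s\xi_i),\qquad s\zeta_i^2\le\min\{|z_i-\xi_i|,\,(z_i-\xi_i)^2/\xi_i\}.
\]
It follows that $\E|\zeta|^2\le C$. Also $\PP(z_i<s^2)\to0$, since $z_i/(2s)$ stochastically dominates a gamma variable of shape $2\sigma$. Consequently $\eta\ell\to0$ and $\rho\Lambda\to0$ in probability, and so $u/(\omega_0G)\to1$ in probability. Both $u/Q$ and $\omega_0G/Q$ are bounded. Hence
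\[
\int|u-\omega_0G|\,\dd z=\E\bigl|u/Q-\omega_0G/Q\bigr|\longrightarrow0 .
\]
This proves \eqref{green}. Taking $\varphi=1$ gives the last assertion.
\end{proof}

The balance identity realizes one step inside a solution of the equation.

\begin{lemma}\label{embed}
There are a continuous process $\Xi$ and a stopping time $S\le h$ with the following properties.
\begin{enumerate}
\item[(1)] $\Xi_0=\xi$, the process $\Xi$ solves the martingale problem for $L$ up to time $S$, and $(S,\Xi_S)$ has law $\mu$.
\item[(2)] Almost surely, $\rho(\Xi_t)\le\sqrt{2h/\varepsilon}$ for all $t\le S$, and the path spends zero time in the faces $\{z_i=0\}$ before $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
All $\mu_t$ are carried by the compact set $\mathcal K=[0,h]\times\{\rho\le\sqrt{2h/\varepsilon}\}$. On $\RR^{1+d}$, define
\[
\mathcal G_t\varphi(s,z)=\mathbb I_{\mathcal K}(s,z)\,\mathbb I_{\{s\ge t\}}\,(\partial_s+L)\varphi(s,z).
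\]
The part of $\mu_t$ in $\{s\ge t\}$ is $\delta_t(\dd s)u(t,z)\,\dd z$. So \eqref{green} is the forward equation for $(\mathcal G_t)$, and it also shows that $(\mu_t)$ is weakly continuous. Proposition~\ref{sup} gives a continuous solution $(\Theta_t,\Xi_t)$ with marginals $\mu_t$. By continuity, it stays in $\mathcal K$.

The first coordinate has no diffusion part, so $\Theta_t=\int_0^t\mathbb I_{\{\Theta_r\ge r\}}\,\dd r$. Thus $t-\Theta_t$ is nondecreasing, and once it is positive both coordinates are constant. It follows that $\Theta_t=t\wedge S$ with $S=\Theta_h$. Since $\{S<t\}=\{\Theta_t<t\}$ for $t\le h$, $S$ is a stopping time of the right-continuous filtration. Up to $S$ the generator of $\Xi$ is $L$, and $(S,\Xi_S)=(\Theta_h,\Xi_h)$ has law $\mu_h=\mu$. Finally, on $\{S\ge t\}$ the variable $\Xi_t$ has density $u(t,\cdot)$. Fubini's theorem gives the last assertion.
\end{proof}

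\subsection{Global exactness and cost}
Let $W$ be the total number of proposals made by the scheme \eqref{scheme}. Its cost is at most a constant times $W$.

\begin{theorem}\label{main}
Suppose that Assumptions \ref{a1}--\ref{a3} hold. Then $W<\infty$ almost surely. Moreover, the chain $(T_k,Y_k)$ can be realized together with a weak solution $(X,B)$ of \eqref{sde} so that the following hold.
\begin{enumerate}
\item[(1)] The $T_k$ are stopping times and $Y_k=X_{T_k}$. They include all grid points and all first hitting times of absorbing faces in $[0,T]$. In particular, $\widehat X_n=X_{t_n}$ for $n=0,\dots,N$ almost surely.
\item[(2)] With $M^\sharp=\sup_{t\le T}M(X_t)$ and $h^\sharp=h_*\wedge\inf_{t\le T}\bar h(X_t)$,
\begin{equation}\label{cost}
\E W\le2\,\E\bigl[M^\sharp\,(N+d+T/h^\sharp)\bigr].
\end{equation}
\item[(3)] Let $K$ be compact, and take the charts of Lemma~\ref{chart} from a finite cover, so that $\bar h$ and $M$ may be taken constant. Then $W$ is stochastically dominated by a sum of $\lfloor N+d+T/(\bar h\wedge h_*)\rfloor$ independent geometric variables with mean $2M$. In addition, for a deterministic constant $C$ independent of $h_*$, $T$ and the grid,
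\[
\max_k\ \sup_{T_k\le t\le T_{k+1}}|X_t-Y_k|\le C\sqrt{h_*}\qquad\text{almost surely.}
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(A) \emph{Concatenation.} For each $(x,h)$, Lemma~\ref{embed} gives the law of a stopped solution whose final time and position have law $\mu_{x,h}$. The properties in that lemma are Borel conditions on $(x,h)$ and the law. By the Jankov--von Neumann theorem \cite[Theorem~18.1]{Kec}, the law can be chosen as a universally measurable function of $(x,h)$. Concatenate these pieces according to \eqref{scheme}, as in \cite[Section~6.1]{SV}. We obtain the chain $(T_k,Y_k)$ and a continuous process $X$ on $\bigcup_k[0,T_k]$ with $X_{T_k}=Y_k$. This process solves the martingale problem for $L$ up to each $T_k$.

(B) \emph{Termination.} Fix $k$, and continue $X$ after $T_k$ by the solution starting from $Y_k$. The result is a global solution from $x_0$, so its law is the law $\PP_{x_0}$ given by Assumption~\ref{a3}. Letting $k\to\infty$, we get for every compact $K'\subset K$ that
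\[
\PP(Y_k\notin K'\text{ for some }k)\le\PP_{x_0}(X_t\notin K'\text{ for some }t\le T).
\]
The right-hand side tends to zero along an exhaustion of $K$. So almost surely the chain stays in a compact set, and $h^\flat:=h_*\wedge\inf_k\bar h(Y_k)>0$.

At most $d$ steps are absorptions, because the chain remains on each absorbing face that it reaches and at most $d$ faces meet at a point. A completed step either ends at a grid point or has length at least $h^\flat$. Therefore
\begin{equation}\label{count}
\#\{\text{successful steps}\}\le N+d+T/h^\flat<\infty .
\end{equation}
By Lemma~\ref{key}, each step is successful with conditional probability at least $1/2$. L\'evy's conditional Borel--Cantelli lemma shows that the number of steps is finite almost surely. Hence $W<\infty$.

(C) \emph{Exactness.} The process $X$ is now defined on $[0,T]$ and solves the martingale problem there. On an extension of the probability space it solves \eqref{sde} for a Brownian motion $B$. No step passes a grid point, so each $t_n$ is one of the $T_k$. Suppose that an absorbing face were first reached strictly inside a step. The path would then remain on it for a positive time within that step, contrary to Lemma~\ref{embed}(2). This proves (1).

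(D) \emph{Cost.} Given the past, step $k$ uses at most $M(Y_k)$ proposals on average. Summing over the steps that are made,
\[
\E W\le\E\sum_kM(Y_k)\le2\,\E\sum_kM(Y_k)\,\mathbb I_{\{\text{step $k$ is successful}\}} .
\]
Since $h^\flat\ge h^\sharp$, \eqref{count} gives \eqref{cost}.

If $K$ is compact, the bound in \eqref{count} is deterministic, and the final step is successful. Given the past, each proposal produces a successful step with probability at least $1/(2M)$. This proves the stochastic domination. The path estimate follows from Lemma~\ref{embed}(2), the inequality $|z-\xi|\le3\rho$ and the uniform Lipschitz bound on the inverse charts.
\end{proof}

On a compact domain, the choice $h_*=\infty$ gives expected cost $O(N+T)$. The choice $h_*=(\delta/C)^2$ gives a $K$-valued step function within distance $\delta$ of the entire path, at expected cost $O(N+T+T\delta^{-2})$.

Completed steps have explicit densities. We can therefore apply the multigamma coupler of Murdoch and Green \cite{MG}, although the transition density of $X$ is unknown.

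\begin{theorem}\label{stat}
Suppose that Assumptions \ref{a1}--\ref{a3} hold, that $K$ is compact and connected, and that all faces are inflow faces. Then \eqref{sde} has a unique invariant probability measure, and it can be sampled exactly at finite expected cost.
\end{theorem}
\begin{proof}
Use the charts of Theorem~\ref{main}(3), with $h=\bar h$ and $h_*=\infty$. Let $u_x(y)$ be the density of a completed step of length $h$ from $x$, in the original coordinates. Choose $r>0$ such that every $y\in K$ with $|y-x|\le r$ lies in the chart at $x$ and has $\rho^2\le h$. By \eqref{defu} and Lemmas \ref{kernel}(1) and \ref{key}(1), $u_x(y)$ is bounded below by a positive constant when $|y-x|\le r$ and $y$ lies in a fixed compact subset of the interior of $K$.

Choose closed balls $B_1,\dots,B_q$ in the interior of $K$, of radius at most $r/8$, such that every point of $K$ is at distance less than $r/4$ from one of the centres. Join two balls if their centres are within $r/2$, and allow loops. This graph is connected because $K$ is. So we can assign to each $x$, in a Borel way, a path $B_{j_1},\dots,B_{j_q}=B_1$ in the graph whose first centre is within $r/4$ of $x$. Let $k_x$ be the uniform density on $B_{j_1}\times\dots\times B_{j_q}$. There is $\delta\in(0,1/2]$, independent of $x$, such that
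\[
\delta\,k_x(y_1,\dots,y_q)\le u_x(y_1)\,u_{y_1}(y_2)\cdots u_{y_{q-1}}(y_q).
\]

Run the scheme from $x$ on the grid $t_n=nh$, $n\le q$. If its first $q$ steps are all completed, mark the run with probability equal to the left-hand side divided by the right-hand side, evaluated at $(Y_1,\dots,Y_q)$. A run is marked with probability exactly $\delta$. Given that it is marked, its endpoint has the uniform law $\Upsilon$ on $B_1$. By Theorem~\ref{main}, the transition kernel of $X$ therefore satisfies
\[
P_{qh}(x,\cdot)=\delta\Upsilon+(1-\delta)\mathsf R(x,\cdot),
\]
where $\mathsf R(x,\cdot)$ is the law of the endpoint of an unmarked run. It is sampled by repeating runs until one is unmarked, at an expected cost bounded uniformly in $x$.

The kernel $P_{qh}$ has the unique invariant law $\Pi=\sum_{k\ge0}\delta(1-\delta)^k\Upsilon\mathsf R^k$. Each $\Pi P_t$ is also invariant for $P_{qh}$, so $\Pi P_t=\Pi$. To sample $\Pi$, start from $\Upsilon$ and apply $\mathsf R$ an independent geometric number of times.
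\end{proof}

\section{Application to representative models}\label{sec4}
For each model we (i) check the assumptions and (ii) state what the theorems give. In the first two subsections $K$ is compact and the coefficients in \eqref{form} are smooth, so Assumption~\ref{a3} holds by \cite{EM}.

\subsection{Island models with demographic and environmental noise}
On $K=[0,1]^d$, consider
\[
\dd X^i=f_i(X)\,\dd t+\sqrt{\varsigma_i(X)X^i(1-X^i)}\,\dd B^i+X^i(1-X^i)\sum_le_{il}(X)\,\dd\widetilde B^l ,
\]
where $f_i$, $e_{il}$ and $\varsigma_i>0$ are smooth and all the Brownian motions are independent. The noise is in general not commutative.

(i) The entry $a_{ii}$ is $x_i(1-x_i)$ times a positive smooth function. For $i\ne j$, $a_{ij}$ is divisible by $x_i(1-x_i)x_j(1-x_j)$. The matrix $2a$ dominates $\operatorname{diag}(\varsigma_ix_i(1-x_i))$. So Assumption~\ref{a1} holds. Assumption~\ref{a2} holds if, on each face, the inward component of $f$ is either everywhere positive or identically zero.

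(ii) Theorem~\ref{main}(3) applies. The two-island model of \cite{HHX} is the case $d=2$, $\varsigma_i=1$, $e_{il}=0$, with
\[
f_i(x)=\mathsf u_2-(\mathsf u_1+\mathsf u_2)x_i+\mathsf m(x_{3-i}-x_i).
\]
Its index on $\{x_1=0\}$ is the nonconstant function $2(\mathsf u_2+\mathsf mx_2)$. For all $\mathsf u_1,\mathsf u_2>0$ and $\mathsf m\ge0$, we obtain exact grid values at linear expected cost, and exact stationary samples. The order-one bound in \cite{HHX} requires $\min(\mathsf u_1,\mathsf u_2)>9/2$.

\subsection{Diffusions on the simplex and the ball}
Let $f$ and $\varsigma>0$ be smooth. On the simplex take $2a=\varsigma(x)(\operatorname{diag}(x)-xx^\top)$, and on the unit ball take $2a=\varsigma(x)(I-xx^\top)$.

(i) On the simplex, use the barycentric coordinates, omitting one that is positive at $p$. They put $L$ in the form \eqref{form}. If the drift consists of mutation with positive rates between all pairs of types, plus any smooth selection term tangent to the faces, all faces are inflow faces. Without mutation, all faces are absorbing.

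On the ball, $\phi=1-|x|^2$ satisfies $a(\phi,\chi)=-\varsigma\phi\,x\cdot\nabla\chi$ and $a(\phi,\phi)=2\varsigma|x|^2\phi$. The matrix $a$ is positive definite in the interior and in the directions tangent to the sphere. So Assumption~\ref{a1} holds. The sphere is an inflow face if $2x\cdot f+(d-1)\varsigma<0$ on it.

(ii) Theorem~\ref{main}(3) applies in all these cases, and Theorem~\ref{stat} applies in the inflow cases. Without mutation, the scheme samples exactly the times at which types are lost before $T$, and the frequencies at those times.

\subsection{Competitive Lotka--Volterra system with demographic noise}
On the unbounded domain $K=[0,\infty)^d$, consider
\[
\dd X^i=\bigl(\mathsf b_i+X^ir_i(X)\bigr)\dd t+\sqrt{2\varsigma_iX^i}\,\dd B^i,\qquad r_i(x)=\mathsf r_i-\sum_j\mathsf c_{ij}x_j,
\]
with constants $\varsigma_i>0$, $\mathsf b_i,\mathsf c_{ij}\ge0$ and $\mathsf r_i\in\RR$.

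(i) Assumption~\ref{a1} is clear. The face $\{x_i=0\}$ is an inflow face if $\mathsf b_i>0$, and it is absorbing if $\mathsf b_i=0$. Pathwise uniqueness follows from the argument of Yamada and Watanabe \cite{YW}, applied componentwise. Each drift component is bounded above by $C(1+|x|)$. So the solution is global, and $\sup_{t\le T}|X_t|$ has moments of all orders.

(ii) At the point $x$, take the time unit $\lambda=c(1+|x|)^{-3}$ with a small constant $c$, and let $y$ denote the running point. If $x_i\le\varsigma_i\lambda/2$, use the boundary coordinate $z_i=y_i/(\varsigma_i\lambda)$. Otherwise use the interior coordinate $z_i=2\sqrt{y_i/(\varsigma_i\lambda)}$, for which $\xi_i\ge\sqrt2$. The $i$-th part of $\lambda L$ becomes, respectively,
\[
z_i\partial_i^2+\Bigl(\frac{\mathsf b_i}{\varsigma_i}+\lambda z_ir_i\Bigr)\partial_i\qquad\text{or}\qquad\partial_i^2+\Bigl(\frac{2\mathsf b_i/\varsigma_i-1}{z_i}+\frac{\lambda z_ir_i}2\Bigr)\partial_i .
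\]
On $\{|z-\xi|\le1/2\}$ we have $\lambda z_i\le C\sqrt{\lambda(1+|x|)}$ and $|r_i|\le C(1+|x|)$. So $\lambda z_ir_i$ is $O(\sqrt c)$ there, and its first two derivatives are bounded. For small $c$, these are normalized charts with $\kappa$ independent of $x$. Taking $h_*=\infty$ in \eqref{cost} gives
\[
\E W\le C\Bigl(N+T\,\E\sup_{t\le T}(1+|X_t|)^3\Bigr)<\infty .
\]
Thus the population sizes, and the extinction times of the species without immigration, are sampled exactly at finite expected cost.

\section{Conclusion}\label{sec5}
Generalized Kimura diffusions whose faces are absorbing or have positive index can be simulated in their domain without discretization error. On compact domains the expected cost is linear in the number of grid points and in the time horizon, for every positive Feller index.

The results have several limits. They assume ellipticity in the interior, so the SIRS and SIR examples of \cite{HHX} are not covered. They exclude indices that vanish on only part of a face, and models of Heston type, in which the tangential noise also vanishes at the boundary. The scheme does not approximate the solution driven by a prescribed Brownian path. Finally, the constants $A_0,C_*,\varepsilon,h_0,C_1$ needed to run it depend only on $d$ and $\kappa$, but we have not evaluated or optimized them, and we report no numerical experiments.

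\end{document}
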